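\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sp{\mathbb{S}}
\def\E{\mathbb{E}}
\def\tr{\operatorname{tr}}
\def\Ent{\operatorname{Ent}}

\title{On the volume gap of minimal Legendrian submanifolds and the codimension of minimal submanifolds of small volume}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a closed connected minimal Legendrian submanifold of $\Sp^{2n+1}$ is either totally geodesic or has volume at least $\big(2-\frac{1+2\log(n+2)}{n+2}\big)|\Sp^n|$. The corresponding bound holds for the density of every special Lagrangian cone in $\C^{n+1}$, with arbitrary singularities, which does not split off a line. A pair of planes shows that the constant $2$ cannot be raised for cones. We also show that the threshold $2$ has a meaning for all minimal submanifolds of spheres. If $\Lambda<2$, then a closed, linearly full minimal submanifold of dimension $n$ and volume at most $\Lambda|\Sp^n|$ has codimension at most $C(\Lambda)$, a constant independent of $n$. This fails for $\Lambda=2$. More generally, if $\Lambda<k+1$, then the submanifold spans at most $(k+o(1))n$ dimensions, which is asymptotically optimal. The same codimension bounds hold for closed self-shrinkers of entropy at most $\Lambda$.
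\end{abstract}

\section{Introduction}
Let $\Sigma$ be a closed manifold of dimension $n\geq2$, minimally immersed in the unit sphere $\Sp^{N-1}\subset\R^N$. We do not assume that $\Sigma$ is connected unless we say so. We are interested in the normalized volume
\begin{equation}
\Theta(\Sigma)=\frac{|\Sigma|}{|\Sp^n|},
\end{equation}
which is also the density at the vertex of the cone over $\Sigma$. We call $\Sigma$ \emph{full} if it spans $\R^N$.

A connected minimal submanifold of $\Sp^{2n+1}\subset\C^{n+1}$ is Legendrian exactly when its cone is special Lagrangian for some phase (cf.~\cite{HL}). For $n=2$ the volume is the Willmore energy $\int_\Sigma(1+|H|^2)$. Luo \cite{Luo} proved that Willmore Legendrian spheres in $\Sp^5$ are totally geodesic, and he obtained a gap theorem for the second fundamental form of Willmore Legendrian surfaces. Luo and Sun \cite{LS} then showed that all complete Willmore Legendrian surfaces in $\Sp^5$ are minimal. The sharp gap for the second fundamental form of minimal Legendrian submanifolds is now known in every dimension, by the work of Luo, Sun and Yin \cite{LSY}.

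Here we study the gap for the volume. In $\Sp^5$ the expected extremal is the hexagonal torus, with $\Theta=\pi/\sqrt3\approx1.81$ (see \cite{Luo} and \cite[Conjecture 1.6]{BB}). Wang, Xie and Zhao \cite{WXZ} confirmed this for surfaces which cover their Hopf projection three times. Our first result applies in every dimension and has no hypothesis on topology, symmetry or curvature.

\begin{thm}[Theorem \ref{gap}]\label{A}
Let $\Sigma$ be a closed connected minimal Legendrian submanifold of $\Sp^{2n+1}$ which is not totally geodesic. Then
$$\Theta(\Sigma)\geq2-\frac{1+2\log(n+2)}{n+2}.$$
The same inequality holds for the density of every special Lagrangian cone in $\C^{n+1}$, with possibly singular link, which does not split off a line.
\end{thm}

The union of two transverse special Lagrangian planes has density $2$. Hence the least density of a special Lagrangian cone in $\C^{n+1}$ without a line factor tends to $2$ as $n\to\infty$. This can be compared with the asymptotically sharp bound $\sqrt2$ of Ilmanen and White \cite{IW} for topologically nontrivial area minimizing hypercones.

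Theorem \ref{A} comes from an inequality between density and codimension.

\begin{thm}[Theorem \ref{density}]\label{B}
An $m$-dimensional stationary integral cone which spans $\R^N$ has density
$$\Theta\geq1+\Big(1-\frac{1+2\log(m+1)}{m+1}\Big)\frac{N-m}{m}.$$
\end{thm}

For smooth links we prove a much stronger qualitative statement.

\begin{thm}[Theorem \ref{codim}]\label{C}
Let $\Sigma^n\subset\Sp^{N-1}$ be a closed full minimal submanifold with $\Theta(\Sigma)\leq\Lambda$.
\\(1) If $\Lambda<2$, then $N-n\leq C(\Lambda)$.
\\(2) If $\Lambda<k+1$ for an integer $k\geq1$, then $N\leq k(n+1)+C(k,\Lambda)\,n/\sqrt{\log n}$.
\\The constants do not depend on $n$. Both statements also hold for closed self-shrinkers $\Sigma^n$ which span $\R^N$ and have entropy at most $\Lambda$.
\end{thm}

The union of $k$ mutually orthogonal great $n$-spheres has $\Theta=k$ and $N=k(n+1)$. So (1) is false for $\Lambda=2$, and the leading term in (2) is optimal. Part (1) is reminiscent of the classical fact that the codimension of an irreducible nondegenerate projective variety is less than its degree, whatever its dimension.

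The relation between volume and codimension goes back to Cheng, Li and Yau \cite{CLY}, who compared the heat trace of $\Sigma$ with that of $\Sp^n$. Wang and Xie \cite{WX} recently derived new area gaps from this comparison. For self-shrinkers of entropy $\lambda$, Colding and Minicozzi \cite{CM} proved $N\leq C_n\lambda$. To compare, let $n\to\infty$ with $N/n\to\alpha>1$. The heat trace comparison, applied to the coordinate functions, gives
$$\liminf\Theta\geq\max_{s>0}\,(1+\alpha s)e^{-s}=\alpha e^{\frac1\alpha-1}.$$
This is about $1.21$ in the Legendrian case $\alpha=2$. Theorem \ref{B} replaces the right hand side by $\alpha$, and Theorem \ref{C} replaces it by the optimal value $\lceil\alpha\rceil$.

\begin{rem}
Theorem \ref{A} is not sharp in low dimensions, and we do not obtain the constant $\pi/\sqrt3$ in $\Sp^5$. The examples showing optimality have disconnected links, and we do not know whether the number $2$ is optimal for connected ones. Our constants in Theorem \ref{C} are effective but very large.
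\end{rem}

The proof of Theorem \ref{B} uses commutator sum rules, a tool taken from the theory of universal eigenvalue inequalities (cf.~\cite{HS}, \cite{EHI}). We combine them into a monotonicity formula which carries the multiplicity of one eigenvalue up to the density. For Theorem \ref{C} we study the relative entropy of the heat kernel with respect to the Mehler kernel. Its total decrease is bounded in terms of the volume. On the other hand, we show that a large codimension $c$ makes it decrease at a definite rate for a time of order $\log c$.

\textbf{The paper is arranged in the following way.} Section 2 collects what we need about Gaussian measures on cones and self-shrinkers. Section 3 contains the density inequality and the gap theorem. Theorem \ref{C} is proved in section 4, and the density inequality is proved in the appendix.

\section{Basic material}
\subsection{Cones, shrinkers and the Mehler kernel}
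\begin{defi}
A \textbf{cone} is a nonzero stationary integral $m$-varifold in $\R^N$ which is invariant under dilations. A \textbf{closed shrinker} is a closed $m$-manifold smoothly immersed in $\R^N$ with $\vec H=-x^\perp$, where $\vec H$ is the trace of the second fundamental form.
\end{defi}
In both cases let $\sigma$ be the volume measure, counted with multiplicity, and put
$$\lambda=(2\pi)^{-\frac m2}\int e^{-|x|^2/2}d\sigma,\qquad d\mu=\lambda^{-1}(2\pi)^{-\frac m2}e^{-|x|^2/2}d\sigma.$$
For a cone $\lambda$ is the density $\Theta$, and for a closed shrinker it is the entropy. Norms and inner products of functions refer to the probability measure $\mu$.

Let $\Pi$ be the projection onto the tangent space and $D$ the gradient of $\R^N$. Let $\nabla=\Pi D$, with Euclidean components $\nabla_i$. The first variation formula gives
\begin{equation}\label{ibp}
\int gLf\,d\mu=-\int\nabla f\cdot\nabla g\,d\mu,\qquad Lf:=\tr(\Pi D^2f)-x\cdot Df.
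\end{equation}
For a linear function $u$ we have
\begin{equation}\label{lin}
Lu=-u,\qquad L(x_iu)=-2x_iu+2\nabla_iu.
\end{equation}
Taking $f=x_i$ and $f=|x|^2/2$ in (\ref{ibp}) we get
\begin{equation}\label{mom}
\int x_ig\,d\mu=\int\nabla_ig\,d\mu,\qquad\int(|x|^2-m)g\,d\mu=\int x\cdot\nabla g\,d\mu.
\end{equation}

On a closed shrinker $L=\Delta-x\cdot\nabla$. On a cone we let $L$ be the self-adjoint operator associated with the closure of the form $\int|\nabla f|^2d\mu$ on $C_c^\infty(\R^N)$, which is closable by (\ref{ibp}). In both cases $P_t=e^{tL}$ is a Markov semigroup. \textbf{Throughout the paper we write $\rho=e^{-t}$.}

If $\Sigma^n\subset\Sp^{N-1}$ is closed and minimal, then $\sqrt n\,\Sigma$ is a closed shrinker with $L=\frac1n\Delta_\Sigma$. Round spheres have entropy less than $2$ (cf.~\cite{St}), so
\begin{equation}\label{sph}
\lambda(\sqrt n\,\Sigma)=\Theta(\Sigma)\,\lambda(\sqrt n\,\Sp^n)\leq2\Theta(\Sigma).
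\end{equation}

The Mehler kernel is
$$M_t(z,w)=(1-\rho^2)^{-\frac m2}\exp\Big(\frac{|w|^2}2-\frac{|w-\rho z|^2}{2(1-\rho^2)}\Big).$$
With all space derivatives taken in $w$, differentiation gives
\begin{equation}\label{mehler}
D\log M_t=\frac{\rho(z-\rho w)}{1-\rho^2},\qquad\partial_t\log M_t=L\log M_t+|D\log M_t|^2.
\end{equation}
The next two lemmas are versions of Huisken's monotonicity formula \cite{Hu} and of the comparison theorem of \cite{CLY}.

\begin{lem}\label{kernel}
On a cone or a closed shrinker, every bounded $f\geq0$ satisfies
$$P_tf(z)\leq\lambda\int M_t(z,w)f(w)\,d\mu(w)\qquad\text{for almost every }z.$$
\end{lem}
\begin{proof}
By (\ref{mehler}), $(\partial_t-L)M_t=|(D\log M_t)^\perp|^2M_t\geq0$. Hence $\langle P_{t-s}f,M_{s+\epsilon}(z,\cdot)\rangle$ is nondecreasing in $s\in[0,t]$, and
$$\langle P_tf,\lambda M_\epsilon(z,\cdot)\rangle\leq\langle f,\lambda M_{t+\epsilon}(z,\cdot)\rangle.$$
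The measure $\lambda M_\epsilon(z,\cdot)\mu$ is $\sigma$ times the $m$-dimensional Gaussian density with center $e^{-\epsilon}z$ and variance $1-e^{-2\epsilon}$. At almost every $z$ there is a tangent plane of multiplicity at least one, and $P_tf\geq0$ is approximately continuous. At such a point the lower limit of the left hand side as $\epsilon\to0$ is at least $P_tf(z)$.
\end{proof}

\begin{lem}\label{trace}
On a cone $-L$ has discrete spectrum $0=d_0\leq d_1\leq\cdots$, and
$$\sum_j\rho^{d_j}\leq\Theta(1-\rho)^{-m}\qquad(0<\rho<1).$$
\end{lem}
\begin{proof}
Let $Q$ run over the dyadic cubes of side $2^{-l}$ with $\mu(Q)>0$. As $l\to\infty$, the sum $\sum_Q\langle1_Q,P_t1_Q\rangle/\mu(Q)$ increases to $\tr P_t$. By Lemma \ref{kernel} and dominated convergence,
$$\tr P_t\leq\Theta\int M_t(x,x)\,d\mu=\big(2\pi(1-\rho^2)\big)^{-\frac m2}\int e^{-\frac{1-\rho}{1+\rho}\frac{|x|^2}2}d\sigma.$$
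The last expression equals $\Theta(1-\rho)^{-m}$ by dilation invariance.
\end{proof}

\subsection{The logarithmic Sobolev inequality}
Brendle \cite{Br} proved that on every closed $m$-dimensional submanifold of a Euclidean space, with $d\nu=(2\pi)^{-m/2}e^{-|x|^2/2}d\sigma$, every smooth $f$ with $\int f^2d\nu=1$ satisfies
$$\int f^2\log f^2\,d\nu\leq2\int|\nabla f|^2d\nu+\frac12\int f^2|\vec H+x^\perp|^2d\nu.$$
(We have rescaled his statement by $\sqrt2$.) The inequality extends to immersions, since these are smooth limits of embeddings into a larger space. Write $\Ent(h)=\int h\log h\,d\mu-\int h\,d\mu\,\log\int h\,d\mu$. On a closed shrinker we obtain
\begin{equation}\label{lsi}
\Ent(f^2)\leq2\int|\nabla f|^2d\mu+\log\lambda\int f^2d\mu.
\end{equation}
In particular $\lambda\geq1$.

Inequality (\ref{lsi}) also holds on the cone over a closed minimal $\Sigma\subset\Sp^{N-1}$, for $f\in C_c^\infty((0,\infty)\times\Sigma)$. Indeed, a compact piece of this cone is part of an immersion $(s,y)\mapsto(r(s)y,h(s))$ of $\Sp^1\times\Sigma$ in $\R^{N+1}$, where $(r,h)$ is a closed curve in the half plane $r>0$.

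\begin{lem}\label{hyper}
On a closed shrinker, let $u$ be a linear function and $h>0$ a smooth function with $\int h\,d\mu=1$. Then $\|u\|_4^2\leq3\sqrt\lambda\,\|u\|_2^2$, and
\begin{equation}\label{tilt}
\int u^2P_th\,d\mu\leq4e\lambda\|u\|_2^2\big(\rho^2\Ent(h)+\log2\lambda\big).
\end{equation}
\end{lem}
\begin{proof}
Let $\|u\|_2=1$. By Gross's theorem \cite{Gr}, (\ref{lsi}) implies $\|P_tf\|_q\leq\lambda^{\frac12-\frac1q}\|f\|_2$ for $q=1+e^{2t}$. Since $P_tu=\rho u$, we get $\|u\|_q\leq\sqrt{q-1}\,\lambda^{\frac12-\frac1q}$ for all $q\geq2$. This gives the first claim. It also gives $\int u^{2j}d\mu\leq(2e\lambda)^jj!$, so that $\int e^{u^2/(4e\lambda)}d\mu\leq2$.

Next, (\ref{lsi}) applied to $\sqrt{P_th}$ says that $\frac d{dt}\Ent(P_th)\leq-2(\Ent(P_th)-\log\lambda)$. Hence $\Ent(P_th)\leq\rho^2\Ent(h)+\log\lambda$. Now use the entropy inequality $\int FP_th\,d\mu\leq\Ent(P_th)+\log\int e^Fd\mu$ with $F=u^2/(4e\lambda)$.
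\end{proof}

\section{Minimal Legendrian submanifolds and special Lagrangian cones}
\subsection{The density inequality}
For $0<\rho<1$ put
\begin{equation}\label{kappa}
\tau(\rho)=\frac{2\rho\log(1/\rho)}{1+\rho},\qquad\kappa(\rho)=1-\rho-\tau(\rho),\qquad\kappa_m=m\int_0^1(1-\rho)^{m-1}\kappa(\rho)\,d\rho.
\end{equation}
The function $(1+\rho)\kappa=1-\rho^2+2\rho\log\rho$ decreases from $1$ to $0$. Thus $\kappa$ is positive and decreasing, and so $\kappa_m$ is positive and increasing in $m$. From $\tau\leq2\rho\log(1/\rho)$ we get
\begin{equation}\label{kappam}
\kappa_m\geq1-\frac1{m+1}\Big(1+2\sum_{j=2}^{m+1}\frac1j\Big)\geq1-\frac{1+2\log(m+1)}{m+1}.
\end{equation}

\begin{thm}\label{density}
An $m$-dimensional cone whose support spans $\R^N$ satisfies
$$\Theta\geq1+\kappa_m\frac{N-m}m.$$
\end{thm}
The proof is given in the appendix.

\subsection{A gap theorem}
An $m$-dimensional cone in $\C^m$ is \emph{Lagrangian} if almost all of its tangent planes are Lagrangian. This includes all special Lagrangian integral cones. A cone \emph{splits off a line} if it is invariant under the translations in some direction.

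\begin{thm}\label{gap}
(1) A Lagrangian cone in $\C^m$ which does not split off a line has $\Theta\geq1+\kappa_m$.
\\(2) A closed connected minimal Legendrian submanifold of $\Sp^{2n+1}$ is either totally geodesic or has $\Theta\geq1+\kappa_{n+1}$.
\end{thm}
\begin{proof}
(1) Suppose that the support is orthogonal to a vector $v\neq0$. Then $v$ is normal almost everywhere, so $e=Jv$ is tangent almost everywhere. The first variation in the direction $\varphi e$ gives $\int e\cdot D\varphi\,d\sigma=0$ for all $\varphi\in C_c^\infty$. Thus $\sigma$ is invariant under translation along $e$, contrary to the assumption. Hence the support spans $\R^{2m}$, and we apply Theorem \ref{density} with $N=2m$.

(2) By (1) we may assume that the cone over $\Sigma$ is invariant under translation along a unit vector $e$. Then $e$ lies on $\Sigma$, and the cone coincides with its own tangent cone at $e$. As $\Sigma$ is immersed, this tangent cone is a finite union of planes. So $\Sigma$ is totally geodesic.
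\end{proof}

Theorem \ref{A} follows from this and (\ref{kappam}). The cone $\R^m\cup e^{i\pi/m}\R^m$, $m\geq2$, is special Lagrangian when suitably oriented, has no line factor, and has density $2$.

\begin{cor}
For every $\Lambda<2$ there is $l(\Lambda)$ such that each special Lagrangian cone of density at most $\Lambda$, in any $\C^m$, is unitarily equivalent to $\R^{m-l}\times C'$ with $C'\subset\C^l$ and $l\leq l(\Lambda)$. For $\Lambda=\pi/\sqrt3$ one can take $l(\Lambda)=39$.
\end{cor}
\begin{proof}
If a Lagrangian cone splits off $\R e$, the other factor is a Lagrangian cone in $(\C e)^\perp$ of the same density. We split off lines as long as possible and apply Theorem \ref{gap} to what remains. The first inequality in (\ref{kappam}) gives $1+\kappa_{40}>1.8144>\pi/\sqrt3$.
\end{proof}

\section{The codimension of minimal submanifolds of small volume}
In this section $0=d_0\leq d_1\leq\cdots$ are the eigenvalues of $-L$ on a closed shrinker of dimension $n\geq2$, and $\psi_0=1,\psi_1,\dots$ are orthonormal eigenfunctions. Our aim is the following result.

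\begin{thm}\label{codim}
Let $\Sigma^n$ span $\R^N$, and let it be either a closed shrinker with $\lambda\leq\Lambda$ or a closed minimal submanifold of $\Sp^{N-1}$ with $\Theta\leq\Lambda$.
\\(1) If $\Lambda<2$, then $N-n\leq C(\Lambda)$.
\\(2) If $\Lambda<k+1$, then $N\leq k(n+1)+C(k,\Lambda)\,n/\sqrt{\log n}$.
\end{thm}

The threshold $k+1$ enters only through a spectral gap. For general Markov operators, gaps of this kind were studied by Wang \cite{Wa} and Miclo \cite{Mi}.

\begin{lem}\label{specgap}
If $\Lambda<k+1$, there is $\gamma=\gamma(k,\Lambda)\in(0,1]$ such that $d_k\geq\gamma$ on every closed shrinker with $\lambda\leq\Lambda$. The same holds on $\sqrt n\,\Sigma$ for every closed minimal $\Sigma^n\subset\Sp^{N-1}$ with $\Theta\leq\Lambda$.
\end{lem}
\begin{proof}
Let $\Lambda'=(\Lambda+k+1)/2$. Let $\alpha_q$ be the mean of $|\theta_0|^q$ over the unit vectors $\theta=(\theta_0,\dots,\theta_k)$. Since $\alpha_q^{1/q}\to1$, we can fix an even integer $q\geq4$ with $(k+1)\alpha_q^{2/q}\geq\Lambda'$.

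Let $W$ be the span of $\psi_0,\dots,\psi_k$, and let $A$ be the maximum of $\|f\|_q$ over $f\in W$ with $\|f\|_2=1$. Averaging over all such $f$ and using Jensen's inequality,
$$A^q\geq\alpha_q\int\Big(\sum_{l=0}^k\psi_l^2\Big)^{q/2}d\mu\geq\alpha_q(k+1)^{q/2}.$$
So $A^2\geq\Lambda'$. Let $f$ attain the maximum. As $Lf\in W$, we have $\|Lf\|_q\leq A\|Lf\|_2\leq Ad_k$, and therefore
$$2\int|\nabla f^{q/2}|^2d\mu=-\frac{q^2}{2(q-1)}\int f^{q-1}Lf\,d\mu\leq q\,d_kA^q.$$
The function $|f|^{2-q}$ has mean $A^{-q}$ for the probability measure $A^{-q}f^q\mu$. By Jensen's inequality the mean of $\log|f|$ for this measure is at least $\frac q{q-2}\log A$. Hence $\Ent(f^q)\geq A^q\log A^2$. Now (\ref{lsi}) applied to $f^{q/2}$ gives
$$d_k\geq\gamma_0:=q^{-1}\log(\Lambda'/\Lambda).$$

In the spherical case define $\tilde d_l\geq0$ by $\tilde d_l(\tilde d_l+n-1)=nd_l$. The functions $r^{\tilde d_l}\psi_l$ are harmonic on the cone over $\Sigma$. So they are orthogonal eigenfunctions of $-L$ on the cone, with eigenvalues $\tilde d_l$. They have polynomial growth, and near the vertex they are bounded with gradient $O(1/r)$. Since the cone has dimension at least $3$, cutting off justifies the above integration by parts and the use of (\ref{lsi}) for their linear combinations. On the cone $\lambda=\Theta$, so $\tilde d_k\geq\gamma_0$ and $d_k\geq\gamma_0/2$. We take $\gamma=\min\{1,\gamma_0/2\}$.
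\end{proof}

From now on $\Sigma^n$ is a closed shrinker spanning $\R^N$, and $c=N-n\geq1$. By (\ref{mom}) we can choose orthonormal coordinates with
$$\int x_ix_j\,d\mu=\int\Pi_{ij}\,d\mu=s_i\delta_{ij},\qquad0<s_i\leq1,\qquad\sum_is_i=n.$$
Put $\phi_i=x_i/\sqrt{s_i}$ and $b_i=1-s_i$. The $\phi_i$ are orthonormal eigenfunctions with eigenvalue $1$, and $\sum_ib_i=c$. Define
$$F(z,w)=\sum_ib_i\phi_i(z)\phi_i(w)=\sum_i\phi_i(z)\phi_i(w)-z\cdot w.$$
Let $p_t(z,w)$ be the kernel of $P_t$ with respect to $\mu$. We write $\E$ for the expectation when $(z,w)$ has the law $p_t(z,w)d\mu(z)d\mu(w)$. Both $z$ and $w$ have the law $\mu$, and $\E[g(z)\,|\,w]=P_tg(w)$. The operators $\nabla$, $L$ and $\perp$ always refer to the point $w$.

The next estimate involves $c$ but not $n$. The device of conditioning on a Gaussian perturbation is borrowed from high dimensional probability, where it appears in the PAC-Bayesian method and in stochastic localization.

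\begin{lem}\label{size}
$\E|\nabla F|^2\leq\E F^2\leq8e\lambda^2(4c^2\rho^2+c)$.
\end{lem}
\begin{proof}
The quantity $\E F^2=\sum_{i,j}b_ib_j\langle\phi_i\phi_j,P_t(\phi_i\phi_j)\rangle$ is nonincreasing in $t$. Its derivative is $\E[L(F^2)]=2\E|\nabla F|^2-2\E F^2$. This proves the first inequality.

Let $y=(\sqrt{b_i}\,\phi_i)_i:\Sigma\to\R^N$. Then $F=y(z)\cdot y(w)$, and by Lemma \ref{hyper}
$$\int y\,d\mu=0,\qquad\int|y|^2d\mu=c,\qquad\int|y|^4d\mu\leq\Big(\sum_ib_i\|\phi_i\|_4^2\Big)^2\leq9\lambda c^2.$$
Let $\eta$ be a standard Gaussian vector in $\R^N$, independent of $(z,w)$, and let $\xi=y(z)+\eta$. Then $\E F^2\leq\E(\xi\cdot y(w))^2$. Given $\xi$, the point $z$ has the density
$$h_\xi=\frac{e^{\xi\cdot y-|y|^2/2}}{\int e^{\xi\cdot y-|y|^2/2}d\mu}$$
with respect to $\mu$, and $w$ has the density $P_th_\xi$. The function $\xi\cdot y$ is linear, and its squared $L^2$ norm is $\beta(\xi):=\sum_ib_i\xi_i^2$. So (\ref{tilt}) yields
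\begin{equation}\label{cond}
\E F^2\leq4e\lambda\,\E\big[\beta(\xi)\big(\rho^2\Ent(h_\xi)+\log2\lambda\big)\big].
\end{equation}
We have $\E\beta(\xi)=\sum_ib_i(b_i+1)\leq2c$. By Jensen's inequality the denominator of $h_\xi$ is at least $e^{-c/2}$. Writing $y=y(z)$, it follows that
$$\Ent(h_\xi)=\E[\log h_\xi(z)\,|\,\xi]\leq\E\big[\eta\cdot y+\tfrac12(|y|^2+c)\,\big|\,\xi\big].$$
We multiply by $\beta(\xi)=\beta(y+\eta)$, integrate first in $\eta$, and use $\beta(y)\leq|y|^2$:
$$\E[\beta(\xi)\Ent(h_\xi)]\leq\E\big[2\beta(y)+\tfrac12(\beta(y)+c)(|y|^2+c)\big]\leq2c+\tfrac12(9\lambda+3)c^2\leq8\lambda c^2.$$
Since $\log2\lambda\leq\lambda$, the second inequality follows from (\ref{cond}).
\end{proof}

\begin{pro}\label{main}
Suppose that $d_k\geq\gamma$ with $0<\gamma\leq1$, and that $c':=N-k(n+1)>0$. Then
\begin{equation}\label{key}
\Big(\frac{c'}c\Big)^2\Big(\log c-\frac4\gamma\Big)\leq880\lambda^2\log\lambda.
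\end{equation}
\end{pro}
\begin{proof}
\emph{Step 1: the relative entropy.} The kernel $p_t(z,w)$ is smooth and positive when $z,w$ lie in the same component, and it is zero otherwise. For pairs in the same component define the vector
$$V=\nabla\log p_t-D\log M_t\in\R^N,$$
and let $\Phi(t)=\E\log(p_t/M_t)$. We have $\frac d{dt}\E\log p_t=-\E|\nabla\log p_t|^2$. By (\ref{mehler}),
\begin{align*}
\frac d{dt}\E\log M_t&=\E\big[2L\log M_t+|D\log M_t|^2\big]\\
&=\E\big[-2\nabla\log p_t\cdot D\log M_t+|D\log M_t|^2\big].
\end{align*}
Hence $\Phi'=-\E|V|^2$. Lemma \ref{kernel} says that $\Phi\leq\log\lambda$. Moreover $\E\log p_t\geq0$ by Jensen's inequality, and $M_t\to1$ uniformly as $t\to\infty$. Therefore
\begin{equation}\label{diss}
\int_0^\infty\E|V|^2dt\leq\log\lambda.
\end{equation}

\emph{Step 2: conditional moments of $V$.} Consider the operator
$$A_t=\frac2{1-\rho^2}\int_0^te^{-2(t-s)}P_s\,ds,$$
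which acts componentwise on vectors and matrices. It multiplies $\psi_l$ by a number $a_l\in[0,1]$. This number is an average of the nonincreasing function $e^{-sd_l}$ over $[0,t]$ with an increasing weight. So $a_0=1$, and $a_l\leq1/(td_l)$ if $d_l>0$.

For a linear function $u$, (\ref{lin}) and Duhamel's formula give $P_t(xu)=\rho^2xu+(1-\rho^2)A_t\nabla u$. Since $P_tu=\rho u$, this means that
\begin{equation}\label{cov}
\E[z-\rho w\,|\,w]=0,\qquad\E[u(z)(z-\rho w)\,|\,w]=(1-\rho^2)(A_t\nabla u)(w).
\end{equation}
We also have $\E[g(z)\nabla\log p_t\,|\,w]=\nabla P_tg(w)$ for every function $g$. With (\ref{mehler}) we conclude that
\begin{equation}\label{Vmom}
\E[V\,|\,w]=0,\qquad\E[u(z)V\,|\,w]=\rho\,\big((1-A_t)\nabla u\big)(w).
\end{equation}

\emph{Step 3: a test field.} Let
$$Y=\nabla F-(z-\rho w)^\perp=\sum_i\phi_i(z)\big(\nabla\phi_i(w)-\sqrt{s_i}\,e_i\big)+\rho w^\perp,$$
where $e_i$ is the coordinate basis. The operator $1-A_t$ is symmetric and annihilates constants, so (\ref{Vmom}) gives
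$$\E[V\cdot Y]=\rho\sum_i\langle\nabla\phi_i,(1-A_t)\nabla\phi_i\rangle=\rho\sum_l(1-a_l)\nu_l,\qquad\nu_l:=\sum_{i,j}\langle\nabla_j\phi_i,\psi_l\rangle^2.$$
Here $\sum_l\nu_l=\sum_i\|\nabla\phi_i\|_2^2=N$. By (\ref{mom}), $\langle\nabla_j\phi_i,\psi_l\rangle=\langle\phi_i,x_j\psi_l-\nabla_j\psi_l\rangle$. Bessel's inequality and (\ref{mom}) then give
$$\nu_l\leq\int|x\psi_l-\nabla\psi_l|^2d\mu=\int\big(|x|^2\psi_l^2-x\cdot\nabla\psi_l^2+|\nabla\psi_l|^2\big)d\mu=n+d_l.$$
At most $k$ eigenvalues are smaller than $\gamma$, and $\nu_l\leq n+1$ for each of them. So the remaining $\nu_l$ add up to at least $c'$, and
\begin{equation}\label{pair}
\E[V\cdot Y]\geq\tfrac12\rho c'\qquad\text{for }t\geq2/\gamma.
\end{equation}

\emph{Step 4: conclusion.} By (\ref{cov}), the covariance matrix of $z-\rho w$ given $w$ is $(1-\rho^2)A_t\Pi$. Since $\tr A_t\Pi=n$ and $\langle g,A_tg\rangle\geq(\int g\,d\mu)^2$,
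$$\E|(z-\rho w)^\perp|^2=(1-\rho^2)\Big(n-\sum_{i,j}\langle\Pi_{ij},A_t\Pi_{ij}\rangle\Big)\leq n-\sum_is_i^2=\sum_is_ib_i\leq c.$$
The two summands of $Y=\nabla F-(z-\rho w)^\perp$ are orthogonal. If $t\leq\frac12\log c$, then $c\leq c^2\rho^2$, and Lemma \ref{size} gives
$$\E|Y|^2\leq(40e+1)\lambda^2c^2\rho^2\leq110\lambda^2c^2\rho^2.$$
By (\ref{pair}) and the Cauchy--Schwarz inequality,
$$\E|V|^2\geq\frac1{440\lambda^2}\Big(\frac{c'}c\Big)^2\qquad\text{for }\frac2\gamma\leq t\leq\frac12\log c.$$
If this interval is empty, (\ref{key}) is trivial. Otherwise it follows from (\ref{diss}).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{codim}.} In the spherical case we pass to $\sqrt n\,\Sigma$. By (\ref{sph}), $\lambda\leq2\Lambda$ in both cases. Lemma \ref{specgap} and Proposition \ref{main} give constants $C_1$ and $C_2\geq2$, depending only on $k$ and $\Lambda$, such that either $c\leq C_2$ or
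\begin{equation}\label{alt}
N-k(n+1)\leq\frac{C_1c}{\sqrt{\log c}}\leq\frac c2.
\end{equation}
If $c\leq C_2$, both claims hold. If $k=1$, then (\ref{alt}) says that $c-1\leq c/2$, so $c\leq2$. This proves (1). For general $k$, (\ref{alt}) and $c\leq N$ give $c\leq2k(n+1)$. The function $c/\sqrt{\log c}$ is increasing for $c\geq2$, so inserting this bound into (\ref{alt}) proves (2). \hfill$\Box$

\begin{rem}
Proposition \ref{main} with $k=1$ bounds the codimension in terms of $\lambda$ and $d_1$ alone, with no smallness assumption. A connected minimal Legendrian submanifold which is not totally geodesic is full, by the proof of Theorem \ref{gap}, so it has $c=n+2$. Hence, for any $\Lambda$ and any $\gamma>0$, such submanifolds with $\Theta\leq\Lambda$ and first Laplace eigenvalue at least $\gamma n$ exist in only finitely many dimensions $n$.
\end{rem}

\section{Appendix: Proof of Theorem \ref{density}}
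Consider an $m$-dimensional cone spanning $\R^N$. Let $\psi_0=1,\psi_1,\dots$ be an orthonormal basis of eigenfunctions of $-L$, with eigenvalues $d_j$ as in Lemma \ref{trace}. By (\ref{lin}) the eigenvalue $1$ has multiplicity $N_1\geq N$. Define
$$w_{jk}=w_{kj}=\sum_i\langle x_i\psi_j,\psi_k\rangle^2,\qquad\delta_{jk}=d_k-d_j.$$
The functions $x_i\psi_j$ are in $L^2$, because (\ref{mom}) implies $\int|x|^2f^2d\mu\leq2m\|f\|_2^2+4\|\nabla f\|_2^2$ on the form domain.

\begin{lem}\label{sum}
For every $j$,
$$\sum_kw_{jk}\delta_{jk}=m,\qquad\sum_kw_{jk}(\delta_{jk}-1)^2=4d_j,\qquad\sum_kw_{jk}=\sum_kw_{jk}\delta_{jk}^2=m+2d_j.$$
\end{lem}
\begin{proof}
We test the equation of $\psi_k$ with $x_i\psi_j$ and the equation of $\psi_j$ with $x_i\psi_k$, cutting off $x_i$ at infinity, and subtract. This gives
$$\delta_{jk}\langle x_i\psi_j,\psi_k\rangle=\langle\psi_j,\nabla_i\psi_k\rangle-\langle\nabla_i\psi_j,\psi_k\rangle.$$
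By (\ref{mom}) the sum of the two inner products on the right is $\langle x_i\psi_j,\psi_k\rangle$. Therefore
$$2\langle\nabla_i\psi_j,\psi_k\rangle=(1-\delta_{jk})\langle x_i\psi_j,\psi_k\rangle.$$
Put $q_j=\int|x|^2\psi_j^2d\mu$. Parseval's identity and (\ref{mom}) yield
$$\sum_kw_{jk}=q_j,\qquad\sum_kw_{jk}(1-\delta_{jk})=q_j-m,\qquad\sum_kw_{jk}(1-\delta_{jk})^2=4d_j.$$

It remains to prove the virial identity $q_j=m+2d_j$. The function $h=\psi_je^{-|x|^2/4}$ is a weak solution, with respect to $\sigma$, of
$$-\Delta h+\tfrac14|x|^2h=Eh,\qquad E=d_j+\tfrac m2.$$
By dilation invariance $h_s(x)=h(sx)$ solves $-\Delta h_s+\frac14s^4|x|^2h_s=s^2Eh_s$. Test the first equation with $s^2h_s$ and the second with $h$, and subtract. For $s\neq1$ we get
$$\int\nabla h\cdot\nabla h_s\,d\sigma=\frac{s^2}4\int|x|^2hh_s\,d\sigma.$$
Letting $s\to1$ shows that $\int|\nabla h|^2d\sigma=\frac14\int|x|^2h^2d\sigma$. The sum of these two numbers is $E\int h^2d\sigma$. Hence $q_j=2E$.
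\end{proof}

Fix $\rho\in(0,1)$, let $\tau,\kappa$ be as in (\ref{kappa}), and define two quadratic polynomials
$$S(\delta)=\tfrac12\delta\big(\tau(\delta-1)-2\rho\big),\qquad T(\delta)=S(\delta)+\tfrac14\kappa(\delta-1)^2.$$
Then $T\geq S$, and Lemma \ref{sum} gives
\begin{equation}\label{rows}
\sum_kw_{jk}S(\delta_{jk})=\tau d_j-m\rho,\qquad\sum_kw_{jk}T(\delta_{jk})=(1-\rho)d_j-m\rho.
\end{equation}

\begin{lem}\label{poly}
For $\delta\geq0$ we have $S(-\delta)\geq0$ and $S(\delta)+\rho^\delta T(-\delta)\geq0$.
\end{lem}
\begin{proof}
The first claim is clear. From $(\delta+1)^2\geq4\delta$ and $\rho+\kappa=1-\tau$ we get $T(-\delta)\geq\frac12\delta(\tau(\delta-1)+2)$. Hence
$$S(\delta)+\rho^\delta T(-\delta)\geq\delta(1+\rho^\delta)\Big(1+\frac\tau2(\delta-1)-\frac{1+\rho}{1+\rho^\delta}\Big).$$
The function $(1+\rho)/(1+\rho^\delta)$ is concave for $\delta\geq0$. Its tangent line at $\delta=1$ is $1+\frac\tau2(\delta-1)$, so the last bracket is nonnegative.
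\end{proof}

We attach to each index $j$ the polynomial
$$Q_j=\begin{cases}0&\text{if }d_j<1,\\ \rho S&\text{if }d_j=1,\\ \rho^{d_j}T&\text{if }d_j>1.\end{cases}$$
We claim that
\begin{equation}\label{sym}
Q_j(\delta_{jk})+Q_k(\delta_{kj})\geq0\qquad\text{for all }j,k.
\end{equation}
We may assume $\delta=\delta_{jk}\geq0$. If $d_j<1$, the claim follows from $T(-\delta)\geq S(-\delta)\geq0$. If $d_j=d_k=1$, both terms vanish. In the remaining case $d_j\geq1$ and $d_k>1$. The sum is then at least $\rho^{d_j}(S(\delta)+\rho^\delta T(-\delta))$, which is nonnegative by Lemma \ref{poly}.

The series $\sum_{j,k}w_{jk}Q_j(\delta_{jk})$ converges absolutely by Lemmas \ref{trace} and \ref{sum}. We group the terms $(j,k)$ and $(k,j)$. By (\ref{sym}) we may discard all pairs except those containing the index $0$. Since $x_i\psi_0=x_i$, we have $w_{0k}=0$ unless $d_k=1$, and $\sum_kw_{0k}=m$. Therefore
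$$\sum_{j,k}w_{jk}Q_j(\delta_{jk})\geq m\rho S(-1)=m\rho(1-\kappa).$$
Evaluating the left hand side by (\ref{rows}), we find
$$\sum_{d_j\geq1}\rho^{d_j}\big((1-\rho)d_j-m\rho\big)-N_1\rho\kappa\geq m\rho(1-\kappa).$$
In terms of $Z(\rho)=1+\sum_{d_j\geq1}\rho^{d_j}$, this is the monotonicity formula
$$\frac d{d\rho}\big[(1-\rho)^mZ(\rho)\big]\geq(N_1-m)(1-\rho)^{m-1}\kappa(\rho).$$
We have $Z(\rho)\to1$ as $\rho\to0$, and $(1-\rho)^mZ(\rho)\leq\Theta$ by Lemma \ref{trace}. Integration over $(0,1)$ gives
$$\Theta\geq1+\kappa_m\frac{N_1-m}m\geq1+\kappa_m\frac{N-m}m,$$
and Theorem \ref{density} is proved. \hfill$\Box$

\end{document}
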